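# A short proof of the universal property of an ample groupoid C\*-algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal G$ be an étale groupoid, Hausdorff or not, and let $\mathcal S$ be an inverse semigroup of compact slices forming a basis for its topology. Exel proved, for second countable $\mathcal G$, that $\mathcal G$ is the tight groupoid of $\mathcal S$ and that the unitization of $C^*(\mathcal G)$ is universal for tight representations of $\mathcal S$. We derive both theorems from the definitions. The main step is a single approximation by step functions on the unit space.

## 1. Introduction

A *slice* of an étale groupoid $\mathcal G$ is an open set on which the source map $d$ and the range map $r$ are both one-to-one. Suppose that the unit space $X$ is totally disconnected, and let $\mathcal S$ be an inverse semigroup of compact slices forming a basis for the topology of $\mathcal G$. The *ample semigroup* of all compact slices is one example. Characteristic functions give a representation

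$$\rho: S\in\mathcal S\longmapsto 1_S\in C^*(\mathcal G).\tag{1.1}$$

The main result of Exel's paper [5], Theorem 4.9 there, says that $\rho$ is the universal tight representation of $\mathcal S$. Its companion [5: 4.8] recovers $\mathcal G$ from $\mathcal S$.

The hard part is to turn a tight representation into a homomorphism on $C^*(\mathcal G)$. It is clear where a function living on one slice has to go. But a function on $\mathcal G$ splits into such pieces in many ways. Moreover, when $\mathcal G$ is not Hausdorff the overlap of two compact slices need not be closed in either, so the pieces cannot simply be cut apart.

**1.2. Question.** Is there an elementary reason why the outcome does not depend on the splitting?

The proof in [5] rests on [4: 13.3], and through it on [4: 8.4, 8.5], where independence is obtained by passing to Borel functions and gluing measures. Buss and Meyer [2: Appendix B] describe the relations among such pieces without measures. They use an induction over Hausdorff open sets, with a partition of unity, an extension of functions and an error estimate at each stage. Bardadyn, Kwaśniewski and McKee [1] treat tight representations, with no countability hypothesis, within a theory of covariant representations in Banach algebras.

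Another route goes through the Steinberg algebra, the linear span of the $1_S$. Steinberg and Szakács [9: 2.14] present this algebra by the tight relations. Clark and Zimmerman [3] identify its enveloping C\*-algebra with $C^*(\mathcal G)$, using a continuity property proved by repeatedly rewriting sums over slices. Recently Neshveyev [8] obtained the latter result, and a short proof of the crossed product description of $C^*(\mathcal G)$, among the applications of a disintegration theorem based on direct integrals.

This note answers (1.2) with no measure theory and no induction over slices. Given a relation among continuous functions on slices, we freeze their values over a unit $x$. The frozen relation holds exactly near $x$, in every representation. We then patch finitely many frozen relations over a partition of a compact subset of $X$, which makes an arbitrarily small error. This is Lemma (4.4). Ultra-filters and second countability are not needed, and the only substantial outside tools are the Stone–Weierstrass theorem and basic C\*-algebra theory.

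The statement of (4.4) is, countability aside, a case of [4: 8.4]; our contribution is its proof. Grouping the slices through a given arrow is a device used in [3]. Approximating a relation by local ones is the idea of [2: Appendix B]. Freezing and patching is the classical way to prove the Stone–Weierstrass theorem for modules [7]. The saving comes from doing all of this on $X$, which is Hausdorff, so that every slice is handled at once. The Boolean computation in (3.2) is standard, and the proof of (4.2) is essentially that of [4: 5.4] and [5]; see also [6].

## 2. Preliminaries

This section fixes the definitions, which are those of [4] and [5].

Let $\mathcal S$ be an inverse semigroup with zero and let $\mathcal E$ be its semilattice of idempotents. A *representation* of $\mathcal S$ in a unital C\*-algebra $A$ is a map $\pi:\mathcal S\to A$ preserving products, adjoints and zero. Each $\pi(s)$ is then a partial isometry, and $\pi(\mathcal E)$ consists of commuting projections. For finite $P,Q\subseteq\mathcal E$, put

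$$\mathcal E^{P,Q}=\{e\in\mathcal E: ep=e\text{ for all }p\in P,\ \ eq=0\text{ for all }q\in Q\}.$$

A *cover* for this set is a subset $Z$ of it such that every nonzero $e\in\mathcal E^{P,Q}$ has $ez\ne0$ for some $z\in Z$.

**2.1. Definition.** A representation $\pi$ is *tight* if

$$\bigvee_{z\in Z}\pi(z)=\prod_{p\in P}\pi(p)\prod_{q\in Q}\big(1-\pi(q)\big)$$

for all finite $P,Q\subseteq\mathcal E$ and every finite cover $Z$ for $\mathcal E^{P,Q}$. The universal unital C\*-algebra generated by a tight representation is denoted $C^*_{\rm tight}(\mathcal S)$, and that representation is denoted $\pi_u$.

The *tight spectrum* $\widehat{\mathcal E}_{\rm tight}$ is the set of nonzero tight representations $\xi:\mathcal E\to\mathbb C$, with the topology of pointwise convergence. Write $D_e$ for its open subset $\{\xi:\xi(e)=1\}$, and for $\xi\in D_{s^*s}$ put $\theta_s(\xi)(e)=\xi(s^*es)$.

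The *tight groupoid* $\mathcal G_{\rm tight}$ consists of the germs $[s,\xi]$ with $\xi\in D_{s^*s}$. Here $[s,\xi]=[t,\eta]$ means that $\xi=\eta$ and that $se=te$ for some $e\in\mathcal E$ with $\xi(e)=1$. The product $[s,\eta][t,\xi]$ is defined when $\eta=\theta_t(\xi)$, and equals $[st,\xi]$. The sets $\{[s,\xi]:\xi\in O\}$, with $O$ open in $D_{s^*s}$, form a basis for the topology.

Now let $\mathcal G$ be an étale groupoid. Its unit space $X$ is by definition locally compact and Hausdorff. It is open in $\mathcal G$, and $d$ and $r$ map each slice homeomorphically onto open subsets of $X$. Slices are multiplied and inverted elementwise. In particular $S^*S=d(S)$, and $SU=S\cap d^{-1}(U)$ for open $U\subseteq X$.

The space $C_c(\mathcal G)$ is the span of the spaces $C_c(V)$, for $V\subseteq\mathcal G$ open and Hausdorff, with functions extended by zero. It is a \*-algebra under

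$$(f*g)(\gamma)=\sum_{\alpha\beta=\gamma}f(\alpha)g(\beta),\qquad f^*(\gamma)=\overline{f(\gamma^{-1})}.$$

If $S,T$ are compact slices, $f\in C(S)$ and $g\in C(T)$, these formulas give

$$1_S*1_T=1_{ST},\quad f*g\in C(ST),\quad \|f*g\|_\infty\le\|f\|_\infty\|g\|_\infty,\quad f^*\in C(S^*).\tag{2.2}$$

The algebra $C^*(\mathcal G)$ is the completion of $C_c(\mathcal G)$ for the supremum of the norms in all \*-representations [4: Section 3]. The regular representations show that this supremum is positive on nonzero functions. We also have

$$\|f\|\le\|f\|_\infty\qquad\text{for } f\in C(S),\tag{2.3}$$

since $f^**f$ lies in the C\*-algebra $C(d(S))$, on which every \*-representation is contractive. We write $C^*(\mathcal G)^\sim$ for $C^*(\mathcal G)$ if it has a unit, and for its unitization otherwise.

## 3. Totally disconnected spaces

Let $X$ be a Hausdorff space with a basis $\mathcal B$ of compact open sets which contains $\emptyset$ and is closed under intersection. We regard $\mathcal B$ as a semilattice with zero.

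**3.1. Lemma.** *Let $P,Q\subseteq\mathcal B$ be finite and put $W=\bigcap P\setminus\bigcup Q$, where an empty intersection means $X$. A finite set $Z\subseteq\mathcal B$ is a cover for $\mathcal B^{P,Q}$ if and only if $\bigcup Z=W$.*

*Proof.* The members of $\mathcal B^{P,Q}$ are the basic sets contained in $W$, so the condition is sufficient. If $Z$ is a cover, then $\bigcup Z\subseteq W$, and the open set $W\setminus\bigcup Z$ contains no nonempty basic set. Hence it is empty. ∎

The span of the functions $1_U$, for $U\in\mathcal B$, is a \*-algebra which separates points and vanishes nowhere. By the Stone–Weierstrass theorem it is dense in $C_0(X)$.

**3.2. Proposition.** *For every tight representation $\pi:\mathcal B\to A$ there is a \*-homomorphism $\sigma:C_0(X)\to A$ with $\sigma(1_U)=\pi(U)$ for all $U\in\mathcal B$. If $X$ is compact, then $\sigma$ is unital.*

*Proof.* Given $U_1,\dots,U_n\in\mathcal B$ and $I\subseteq\{1,\dots,n\}$, put

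$$W_I=\bigcap_{i\in I}U_i\setminus\bigcup_{i\notin I}U_i,\qquad p_I=\prod_{i\in I}\pi(U_i)\prod_{i\notin I}\big(1-\pi(U_i)\big).$$

The $p_I$ are orthogonal projections with sum $1$. If $W_I$ is empty, then (3.1) and tightness, applied to $Z=\{\emptyset\}$, give $p_I=0$.

For scalars $c_i$ we have $\sum_ic_i\pi(U_i)=\sum_Ic_Ip_I$, where $c_I=\sum_{i\in I}c_i$ is the value of $\sum_ic_i1_{U_i}$ on $W_I$. Therefore

$$\Big\|\sum_ic_i\pi(U_i)\Big\|\le\Big\|\sum_ic_i1_{U_i}\Big\|_\infty .$$

So $1_U\mapsto\pi(U)$ extends to a contractive \*-homomorphism on the span of the $1_U$, and hence on $C_0(X)$. If $X$ is compact, choose the $U_i$ with union $X$. Then $W_\emptyset$ is empty, and $\sigma(1_X)=\bigvee_i\pi(U_i)=1-p_\emptyset=1$. ∎

**3.3. Theorem.** *For $x\in X$ put $\xi_x(U)=1_U(x)$. Then $x\mapsto\xi_x$ is a homeomorphism from $X$ onto $\widehat{\mathcal B}_{\rm tight}$, carrying each $U\in\mathcal B$ onto $D_U$.*

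*Proof.* Each $\xi_x$ is nonzero, and it is tight by (3.1). By (3.2), every element of $\widehat{\mathcal B}_{\rm tight}$ comes from a character of $C_0(X)$, that is, from a point of $X$. The map is injective because $\mathcal B$ separates points, and continuous because each $1_U$ is. It is open because it sends $U$ onto $D_U$. ∎

## 4. Groupoids with totally disconnected unit space

Fix an étale groupoid $\mathcal G$, not necessarily Hausdorff or second countable, with unit space $X$. Fix also an inverse semigroup $\mathcal S$ of compact slices forming a basis for the topology of $\mathcal G$. As in [5], the empty set belongs to $\mathcal S$ and serves as its zero. The idempotents of $\mathcal S$ are its members contained in $X$, so Section 3 applies with $\mathcal B=\mathcal E$.

**4.1. Lemma.** *Let $S,T\in\mathcal S$, and let $\alpha\in S$ and $\beta\in T$ have the same source $x$. If $\alpha=\beta$, then $SU=TU$ for every sufficiently small $U\in\mathcal E$ containing $x$. If $SU=TU$ for some $U\in\mathcal E$ containing $x$, then $\alpha=\beta$.*

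*Proof.* If $\alpha=\beta$, then $d(S\cap T)$ is an open neighborhood of $x$, and $SU=(S\cap T)U=TU$ for every $U$ inside it. If $x\in U$ and $SU=TU$, then $\alpha\in SU\subseteq T$, so $\alpha=\beta$ because $d$ is injective on $T$. ∎

This already gives the reconstruction theorem [5: 4.8].

**4.2. Theorem.** *The topological groupoids $\mathcal G$ and $\mathcal G_{\rm tight}$ are isomorphic.*

*Proof.* Put $\Psi(\gamma)=[S,\xi_{d(\gamma)}]$, where $S$ is any member of $\mathcal S$ containing $\gamma$. By (4.1) and (3.3), $\Psi$ is a well-defined bijection onto $\mathcal G_{\rm tight}$.

Let $\alpha\in S$ and $\beta\in T$. For $U\in\mathcal E$ we have $T^*UT=d(UT)$, and this set contains $d(\beta)$ exactly when $r(\beta)\in U$. Thus $\theta_T(\xi_{d(\beta)})=\xi_{r(\beta)}$. So $\Psi(\alpha)\Psi(\beta)$ is defined exactly when $\alpha\beta$ is, and it then equals $[ST,\xi_{d(\beta)}]=\Psi(\alpha\beta)$.

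Finally, by (3.3), $\Psi$ matches the open subsets of each $S\in\mathcal S$ with the sets $\{[S,\xi]:\xi\in O\}$, for $O$ open in $D_{S^*S}$. It therefore matches a basis with a basis. ∎

We turn to C\*-algebras. For $S\in\mathcal S$ and $f\in C(S)$, define $\hat f$ on $X$ by $\hat f(d(\gamma))=f(\gamma)$ for $\gamma\in S$, and $\hat f=0$ off $d(S)$. Since $d(S)$ is compact and open, $f\mapsto\hat f$ is a linear isometry from $C(S)$ into $C_0(X)$. The next lemma collects some routine facts.

**4.3. Lemma.**

(i) *$C_c(\mathcal G)$ is spanned by the spaces $C(S)$, for $S\in\mathcal S$.*

(ii) *For $S\in\mathcal S$, the functions $1_{SU}$, with $U\in\mathcal E$, span a uniformly dense subspace of $C(S)$. Hence $\rho(\mathcal S)$ spans a dense subspace of $C^*(\mathcal G)$.*

(iii) *$C^*(\mathcal G)$ is unital if and only if $X$ is compact, and the unit is then $1_X$.*

(iv) *$\rho$ is a tight representation of $\mathcal S$ in $C^*(\mathcal G)^\sim$.*

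*Proof.* (i) Let $f\in C_c(V)$, with $V$ open and Hausdorff. Cover the support of $f$ in $V$ by sets $S_1,\dots,S_n\in\mathcal S$ contained in $V$. These are open and closed in $V$. So the restriction of $f$ to $S_i\setminus\bigcup_{j<i}S_j$ lies in $C(S_i)$, and these restrictions add up to $f$.

(ii) The contraction $g\mapsto(g\circ d)|_S$ from $C_0(X)$ to $C(S)$ sends $\hat f$ to $f$ and $1_U$ to $1_{SU}$. This proves the first claim. The second follows from (i) and (2.3).

(iii) If $X$ is compact, $1_X$ is a unit. Conversely, given a unit, choose $f=\sum_if_i$ with $f_i\in C(S_i)$ and $\|1-f\|<1$. If $U\in\mathcal E$ misses the compact set $K=\bigcup_id(S_i)$, then $1_U=(1-f)*1_U$, which forces $1_U=0$. Hence $X=K$.

(iv) By (2.2), $\rho$ is a representation. Take $P,Q,Z$ as in (2.1), and $W$ as in (3.1). Convolution of functions on $X$ is the pointwise product, so the left side of the identity in (2.1) is $1_{\bigcup Z}=1_W$. If $P$ is nonempty, the right side is also $1_W$. If $P$ is empty, then $X=\bigcup Z\cup\bigcup Q$ is compact. So $1=1_X$, and the right side is again $1_W$. ∎

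Here is the answer to Question (1.2).

**4.4. Lemma.** *Let $\pi:\mathcal S\to A$ be a tight representation, and let $\sigma$ be obtained from $\pi|_{\mathcal E}$ by (3.2). If $S_1,\dots,S_n\in\mathcal S$ and $f_i\in C(S_i)$ satisfy $\sum_if_i=0$ on $\mathcal G$, then*

$$\sum_{i=1}^n\pi(S_i)\,\sigma(\hat f_i)=0 .$$

*Proof.* Fix $\varepsilon>0$. By continuity and (4.1), each $x\in X$ has a neighborhood $U_x\in\mathcal E$ such that

- $|\hat f_i-\hat f_i(x)|\le\varepsilon$ on $U_x$, for every $i$;
- $S_iU_x=S_jU_x$ whenever $S_i$ and $S_j$ share an arrow with source $x$.

Each $S_i$ contains at most one arrow with source $x$, and $\hat f_i(x)=0$ if it contains none. Sorting the indices by this arrow, we get

$$\Big(\sum_i\hat f_i(x)\,\pi(S_i)\Big)\pi(U_x)=\sum_{\gamma\in d^{-1}(x)}\ \sum_{i:\,\gamma\in S_i}f_i(\gamma)\,\pi(S_iU_x)=0.\tag{4.4.1}$$

Indeed, in each inner sum the operator $\pi(S_iU_x)$ does not depend on $i$, and the coefficients add up to $\sum_if_i(\gamma)=0$.

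Cover the compact set $\bigcup_id(S_i)$ by $U_{x_1},\dots,U_{x_m}$. The sets $V_k=U_{x_k}\setminus\bigcup_{l<k}U_{x_l}$ are compact, open and disjoint. So the step functions

$$h_i=\sum_k\hat f_i(x_k)\,1_{V_k}$$

lie in $C_0(X)$ and satisfy $\|\hat f_i-h_i\|_\infty\le\varepsilon$. Since $\sigma(1_{V_k})=\pi(U_{x_k})\sigma(1_{V_k})$, equation (4.4.1) gives

$$\sum_i\pi(S_i)\sigma(h_i)=\sum_k\Big(\sum_i\hat f_i(x_k)\,\pi(S_i)\Big)\pi(U_{x_k})\,\sigma(1_{V_k})=0 .$$

Consequently

$$\Big\|\sum_i\pi(S_i)\sigma(\hat f_i)\Big\|=\Big\|\sum_i\pi(S_i)\sigma(\hat f_i-h_i)\Big\|\le n\varepsilon ,$$

and $\varepsilon$ was arbitrary. ∎

The argument never asks that $S_i\cap S_j$ be closed. Slices through different arrows over $x$ may meet over points arbitrarily close to $x$. This does no harm, because each inner sum in (4.4.1) vanishes by itself.

We can now prove the main theorem [5: 4.9].

**4.5. Theorem.** *There is a \*-isomorphism $\psi:C^*_{\rm tight}(\mathcal S)\to C^*(\mathcal G)^\sim$ such that $\psi(\pi_u(S))=1_S$ for all $S\in\mathcal S$.*

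*Proof.* By (4.3.iv) there is a unital \*-homomorphism $\psi$ with these values. We construct its inverse.

Let $\sigma$ be obtained from $\pi_u|_{\mathcal E}$ by (3.2). By (4.3.i) and (4.4), the formula

$$\phi\Big(\sum_if_i\Big)=\sum_i\pi_u(S_i)\,\sigma(\hat f_i),\qquad f_i\in C(S_i),$$

defines a linear map $\phi:C_c(\mathcal G)\to C^*_{\rm tight}(\mathcal S)$. It satisfies $\phi(1_S)=\pi_u(S)\pi_u(S^*S)=\pi_u(S)$, and $\|\phi(f)\|\le\|f\|_\infty$ for $f\in C(S)$.

Consider the identities

$$\phi(f*g)=\phi(f)\phi(g),\qquad\phi(f^*)=\phi(f)^*,$$

for $f\in C(S)$ and $g\in C(T)$. They hold when $f$ and $g$ are characteristic functions of members of $\mathcal S$, because $\pi_u$ is a representation. By (2.2), both sides of each are continuous for the supremum norms. So by (4.3.ii) they hold for all such $f$ and $g$. Thus $\phi$ is a \*-homomorphism, and it extends to $C^*(\mathcal G)$ by the definition of the norm.

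If $C^*(\mathcal G)$ is unital, then $X$ is compact by (4.3.iii). In that case $\phi$ agrees with $\sigma$ on the span of the $1_U$, for $U\in\mathcal E$, which contains $1_X$. So $\phi(1)=\sigma(1_X)=1$ by (3.2). If $C^*(\mathcal G)$ is not unital, extend $\phi$ to $C^*(\mathcal G)^\sim$ by $\phi(1)=1$.

Now $\phi$ and $\psi$ are unital and interchange $1_S$ and $\pi_u(S)$. Together with the units, these elements generate the two algebras, by (4.3.ii) and (2.1). Hence $\phi=\psi^{-1}$. ∎

Transporting the universal property of $\pi_u$ along $\psi$ gives [5: 4.10].

**4.6. Corollary.** *Every tight representation $\pi$ of $\mathcal S$ in a unital C\*-algebra $A$ has the form $\phi\circ\rho$ for exactly one unital \*-homomorphism $\phi:C^*(\mathcal G)^\sim\to A$.*
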